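# The maximum entropy of a sum of many independent bounded random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest possible entropy of a sum of $n$ independent random variables with values in $[0,1]$, or in $\{0,\dots,r\}$, and we find all maximizers. The result holds for every $n\ge n_0$, where $n_0$ is an absolute constant independent of $r$. For all but finitely many $n$, this proves Kovačević's conjecture for all alphabets and removes the symmetry assumption from Ordentlich's theorem.

## 1. Introduction

Let $q_k$ be the mass function of $\mathrm{Bin}(k,\frac12)$ and $H_k$ its entropy. Logarithms are natural.

**Previous results.** Shepp and Olkin [SO] and Mateev [Ma] proved that a sum of $n$ independent $\{0,1\}$-valued variables has entropy at most $H_n$. Two extensions have been conjectured.

* *An interval.* In this problem, which goes back to Shamai, the conjectured maximizer has $n-1$ summands uniform on the two endpoints and one uniform on the interval. Ordentlich [Or] proved this for *symmetric* summands, and Yu [Yu] gave a shorter proof. The general case is recorded as a conjecture in [K1].
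* *The alphabet $\{0,\dots,r\}$.* Kovačević [K1] conjectured the bound in Theorem 1(b) below. He proved it for $n=2$, and more generally when all but two summands are supported on $\{0,r\}$. In 2026 he proved it for $r=2$ [K2], and showed that the real-rootedness method used there fails for $r=3$.

To my knowledge, no pair $(n,r)$ with $n,r\ge3$ had been settled, and neither had the interval problem for any $n\ge 3$.

**Theorem 1.** There is an absolute constant $n_0$ with the following property. Let $S$ be a sum of $n\ge n_0$ independent random variables.

**(a)** If the summands take values in $[0,1]$ and $S$ has a density, then $h(S)\le H_{n-1}$. Equality holds exactly when $n-1$ summands are uniform on $\{0,1\}$ and the other is uniform on $[0,1]$.

**(b)** If the summands take values in $\{0,\dots,r\}$, where $r\ge2$ is arbitrary, then
$$H(S)\le\log\big(e^{H_n}+(r-1)e^{H_{n-1}}\big).$$
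Equality holds exactly when $n-1$ summands are uniform on $\{0,r\}$ and the other gives mass $w_0/2$ to each of $0,r$ and mass $(1-w_0)/(r-1)$ to each remaining point. Here $w_0=e^{H_n}/(e^{H_n}+(r-1)e^{H_{n-1}})$.

Part (b) gives the exact sum capacity of the $n$-user adder channel with inputs $\{0,\dots,r\}$ for $n\ge n_0$. For symmetric summands we also prove the bound in (b) for every $n$ (Corollary 2.3). We do not compute $n_0$, and the general conjectures remain open for $3\le n<n_0$.

**Method.** We follow the strategy of Bobkov, Chistyakov and Götze [BCG]. They reduce entropy to a quadratic expression by an Edgeworth expansion. They handle irregular densities by truncation and by expanding the convolution in the number of exceptional summands.

Their theorem does not apply here, because the summands are not identically distributed and we need an exact inequality. We therefore expand around the conjectured maximizer, and make every error small relative to the distance from it. The quadratic expression is then the conditional variance of $S$ given $S\bmod 1$. The decomposition into residue classes is as in [K1].

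The main new step (Section 5) is that symmetrizing the summands essentially cannot decrease this conditional variance. The reason is simple when $S\bmod1$ is exactly uniform on the circle. The conditional mean is governed by the derivative of the characteristic function of $S$ at the points $2\pi m$. At each such point some factor vanishes, so the derivative has only one term, and symmetrization can only shrink it. To make this robust we use a finite form of the Beurling–Pollard argument from spectral synthesis (see [Kah]).

## 2. Preliminaries

In case (b) divide the summands by $r$. In case (a) put $r=\infty$ and $1/r=0$. Let $N=n-1$ and $S=X_0+\dots+X_N$, with $X_i\in[0,1]$.

Let $\mathbb T$ be $r^{-1}\mathbb Z/\mathbb Z$ or $\mathbb R/\mathbb Z$, with Haar probability measure $dx$. For finite $r$ put $h(S)=H(S)-\log r$. The inequality to be proved is
$$h(S)\le M:=\log\big(r^{-1}e^{H_n}+(1-r^{-1})e^{H_N}\big).$$
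The conjectured maximizer has entropy $M$. Its density (with respect to $r^{-1}$ times counting measure if $r<\infty$) is
$$q^*(s)=e^{H_N-M}q_N(\lfloor s\rfloor)\quad(s\notin\mathbb Z),\qquad q^*(s)=e^{H_n-M}q_n(s)\quad(s\in\mathbb Z).$$
Its law modulo 1 is $\rho^*=(1-\gamma)\,dx+\gamma\,\mathrm{Dirac}_0$, where $\gamma=(e^{H_n}-e^{H_N})e^{-M}/r$. By Lemma 2.1(a) below, $\gamma=O(1/(nr))$.

Write $\|x\|$ for the distance from $x$ to $\mathbb Z$, and $\kappa(x)=\|x\|(1-\|x\|)$. Let $\psi(x)=\{x\}-\frac12$ off $\mathbb Z$ and $\psi=0$ on $\mathbb Z$. Put $Y_i=X_i-\frac12$ and $Y=S-n/2$. Then
$$\psi^2=\tfrac14-\kappa-\tfrac14\mathbf 1_{\mathbb Z},\qquad Y_i^2=\tfrac14-\kappa(X_i).\tag{2.1}$$
Note that $Y-\psi(S)$ equals $\lfloor S\rfloor-N/2$ if $S\notin\mathbb Z$, and $S-n/2$ otherwise.

### The Edgeworth expansion of the maximizer

For $k\ge2$ write
$$-\log q_k(j)=H_k+c_k\big((j-k/2)^2-k/4\big)+\Phi_k(j),$$
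where $c_k$ is chosen so that $\Phi_k$ is orthogonal in $L^2(q_k)$ to $(j-k/2)^2-k/4$.

**Lemma 2.1.** Put $\tau=(2j-k)/\sqrt k$.

(a) $H_k=\frac12\log(\pi ek/2)+O(k^{-2})$.

(b) $c_k$ is decreasing, $c_k\le2/k$, and $c_k=2/k+O(k^{-3})$.

(c) $\Phi_k(j)=(\tau^4-6\tau^2+3)/(12k)+O((1+\tau^6)k^{-2})$.

(d) As a function of $k$ bits with sum $j$, $\Phi_k$ has no Walsh coefficients of level at most 3.

*Proof.* For $|\tau|\le\sqrt k/2$, Stirling's formula gives
$$-\log q_k(j)=\tfrac12\log\tfrac{\pi k}2+\tfrac{\tau^2}2+\tfrac{\tau^4-6\tau^2+3}{12k}+O\big((1+\tau^6)k^{-2}\big).$$
For larger $|\tau|$ this is trivial, since all terms are $O(k)$. Fixed moments of $\tau$ differ from the Gaussian ones by $O(1/k)$. Projecting on $1$ and $\tau^2-1$ gives (a), (c) and the asymptotics in (b).

The function $\Phi_k$ has mean zero and is even about $k/2$, so it is orthogonal to all cubic polynomials. This is (d).

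The level-2 Walsh coefficient of $-\log q_k$ is $c_k/2$. It also equals one quarter of the mean second difference. Thus $c_k=E\log(1+\frac1{B+1})$ with $B\sim\mathrm{Bin}(k-2,\frac12)$. This decreases in $k$ and is at most
$$\tfrac12E\Big[\tfrac1{B+1}+\tfrac1{B+2}\Big]=\int_0^1\Big(\frac{1+x}2\Big)^{k-1}dx\le\frac2k.\qquad\square$$

Put $\Phi(s)=\Phi_N(\lfloor s\rfloor)$ for $s\notin\mathbb Z$ and $\Phi(s)=\Phi_n(s)$ for $s\in\mathbb Z$. With $k=N+\mathbf 1_{\mathbb Z}(S)$,
$$-\log q^*(S)=M+c_k\big((Y-\psi(S))^2-k/4\big)+\Phi(S).\tag{2.2}$$
By (c), for $s,s'\in[0,n]$,
$$|\Phi(s)-\Phi(s')|\le Cn^{-3/2}(1+|s-s'|)^6\big(1+|s-n/2|^6n^{-3}\big).\tag{2.3}$$

### Symmetric summands

We use Katona's theorem [Kat]: if any two members of a family of subsets of an $n$-set share at least $2j-n+1\ge1$ elements, then the family has at most $2\sum_{i\ge j}\binom{n-1}i$ members. The next lemma is the tail comparison behind the symmetric case [Or, Yu], extended to allow integer values of $S$.

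**Lemma 2.2.** Let $Y_i=\epsilon_i\alpha_i$, where the $\epsilon_i$ are independent fair signs and the constants $\alpha_i\in[0,\frac12]$ are not all $\frac12$. Suppose that off $\mathbb Z$, $G(s)$ is a nondecreasing function of $|\lfloor s\rfloor-N/2|$. Suppose also that $G(j)\le\frac12(G(j-)+G(j+))$ for integers $0<j<n$. Then
$$EG(S)\le\sum_jq_N(j)\,G(j+\tfrac12).$$

*Proof.* Perturb one $\alpha_i<\frac12$ slightly in each of the two directions. The perturbed sums avoid $\mathbb Z$, and $EG(S)$ is at most the average of the two new expectations. So we may assume $S\notin\mathbb Z$.

Regard $S$ as a function of the set $I=\{i:\epsilon_i=1\}$. Then $S(I)+S(I')\le n+|I\cap I'|$. For an integer $j\ge n/2$, Katona's theorem applied to $\{I:S(I)>j\}$ gives $P(\lfloor S\rfloor\ge j)\le\sum_{i\ge j}q_N(i)$. Since $\lfloor S\rfloor$ is symmetric about $N/2$, the claim follows. $\square$

**Corollary 2.3.** For all $n\ge2$ and all $r$, if each $X_i$ is symmetric about $\frac12$, then $h(S)\le M$ and
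$$E(Y-\psi(S))^2\le N/4+P(S\in\mathbb Z)/4.\tag{2.4}$$

*Proof.* Condition on the $|Y_i|$. Apply the lemma to $(s-n/2-\psi(s))^2$ and to $-\log q^*(s)$. The second function qualifies because $q_n(j)=\frac12(q_N(j-1)+q_N(j))$ and $H_n\ge H_N$. If all $|Y_i|=\frac12$, then $S\in\mathbb Z$ and the two expectations equal $n/4$ and $M$. Finally, $h(S)\le-E\log q^*(S)$. $\square$

## 3. A sequence of counterexamples

Suppose Theorem 1 is false. Then along a sequence $n\to\infty$, with $r=r(n)$, there are summands that satisfy $h(S)\ge M$ and are not of the stated form.

All limits are taken along this sequence. Constants in $O(\cdot)$ and $\lesssim$ do not depend on $n$, $r$ or the laws, but may depend on fixed auxiliary parameters. The letters $c,C$ denote positive absolute constants.

Order the summands so that $E\cos2\pi X_i$ is smallest for $i=0$. **Sums and products over $i$ run over $1\le i\le N$ unless stated otherwise.** Let $\rho$ and $\lambda$ be the laws of $S$ and $X_0$ modulo 1. Define
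$$T=\sum X_i,\quad x_i=\|X_i\|,\quad\delta_i=EY_i,\quad|\delta|^2=\sum\delta_i^2,\quad L=\sum E\kappa(X_i),$$
$$D=\mathrm{KL}(\rho\|\rho^*),\qquad V=\frac{N+\rho\{0\}}4-E\operatorname{Var}(S\mid S\bmod1).$$
We measure the distance from the conjectured maximizer by the quantity $\Delta$ defined as follows:
$$\omega(t)=\sum E\min(1,tx_i),\qquad\nu=\sum P(x_i>0),$$
$$\Gamma=\int_0^\infty\frac{\min(1,\omega(t)^2)}{t^2}\,dt+\frac\nu r,\qquad\Delta=\Gamma+|\delta|^2+\sqrt n\,D.$$
In particular $D=o(\Delta)$. We shall reach the contradiction $\Delta=o(\Delta)$.

**Lemma 3.1.** We have $D=O(1/n)$, $V\le o(1)$, $\Gamma\le6L$ and $0<\Delta=O(1)$.

*Proof.* By Poisson summation, $\sum_{j\in\mathbb Z}e^{-2(j-a)^2/N}=\sqrt{\pi N/2}\,(1+O(e^{-N}))$ uniformly in $a$. Compare the law of $S$ in each residue class with such a discrete Gaussian, centred at the conditional mean. With $D_0=\mathrm{KL}(\rho\|dx)$, this gives
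$$h(S)\le-D_0+\tfrac12\log\tfrac{\pi N}2+\tfrac2NE\operatorname{Var}(S\mid S\bmod1)+o(1/n).$$
Since $h(S)\ge M\ge H_N+(H_n-H_N)/r$, Lemma 2.1(a) yields
$$\tfrac N2D_0+\tfrac N4+\tfrac1{4r}-o(1)\le E\operatorname{Var}(S\mid S\bmod1)\le\operatorname{Var}S\le\tfrac n4-L-|\delta|^2.$$
Hence $D_0=O(1/n)$, $L+|\delta|^2=O(1)$ and $D=D_0+O(1/n)$. Pinsker's inequality gives $\rho\{0\}=1/r+o(1)$, so $V\le o(1)$. From $\omega(t)\le2Lt$ and $\nu/r\le2L$ we get $\Gamma\le6L$.

If $\Delta=0$, then $X_1,\dots,X_N$ are fair bits and $\lambda=\rho^*$. For finite $r$, the entropy is then a strictly concave even function of $P(X_0=1)-P(X_0=0)$, so $h(S)\ge M$ forces this difference to vanish. Thus for every $r$ the summands have the stated form, which was excluded. $\square$

The function $\omega$ is nondecreasing and $\omega(t)/t$ is nonincreasing. Hence $\min(1,\omega(t)^2)\le t\Gamma$, and for fixed $K$,
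$$\omega(t)\le\max(\sqrt{t\Delta},\,t\Delta),\qquad\sum_{1\le m\le K/\Delta}\frac{\omega(m)^2}{m^2}\lesssim\Delta.\tag{3.1}$$
By subadditivity, $E\min(1,t\|T\|)\le\omega(t)$. The same holds for every subsum of $T$.

## 4. Truncation and Fourier estimates

Write $e(x)=e^{2\pi\mathrm ix}$ and $\hat\mu(m)=\int e(mx)\,d\mu$, and identify a function $g$ with $g\,dx$. For finite $r$, frequencies lie in $\mathbb Z/r\mathbb Z$ and are represented in $(-r/2,r/2]$.

Let $z=\hat\psi$, so that $z(0)=0$. For $m\neq0$, $z(m)$ equals $1/(2\pi\mathrm im)$ if $r=\infty$ and $\cot(\pi m/r)/(2\mathrm ir)$ otherwise. Thus $z$ is imaginary and $|z(m)|\le1/(2\pi|m|)$. Also $\widehat{\rho^*}(m)=\gamma\lesssim1/(n|m|)$ for $m\ne0$.

**Kernels.** Fix a smooth even $\vartheta:\mathbb R\to[0,1]$ that equals 1 on $[-1,1]$ and 0 outside $(-2,2)$. Put $p_t(m)=\vartheta(m/t)$ if $4t\le r$, and $p_t\equiv1$ otherwise. In both cases $p_t=1$ for $|m|\le t$, and $p_t$ is supported in $|m|<2t$. Let $\varphi_t$ be the function with $\hat\varphi_t=p_t$. Poisson summation gives the standard bounds
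$$\int\|x\|^j|\varphi_t|\,dx\le Ct^{-j}\quad(j=0,1,2),\qquad\|\varphi_t(\cdot+y)-\varphi_t\|_1\le C\min(1,t\|y\|),\tag{4.1}$$
and $|\varphi_t(x)|\le Ct(1+t\|x\|)^{-4}$ for $t\ge1$.

**Symmetrization.** Let $\tilde X_i$ be $X_i$ or $1-X_i$ according to independent fair coins ($0\le i\le N$). A tilde marks objects built from the $\tilde X_i$. The function $\omega$ is unchanged. For $0\le i\le N$ put
$$a_i(m)=Ee(mX_i),\qquad b_i(m)=EY_ie(mX_i).$$
Then $\tilde a_i=\operatorname{Re}a_i$ and $\tilde b_i=\mathrm i\operatorname{Im}b_i$. Define
$$F=\prod a_i,\quad\tilde F=\prod\tilde a_i,\quad F_1=\sum_i(b_i-\delta_ia_i)\prod_{j\ne0,i}a_j,\quad\tilde F_1=\sum_i\tilde b_i\prod_{j\ne0,i}\tilde a_j.$$
Thus $\hat\rho=a_0F$, and $\hat{\tilde\rho}=\tilde a_0\tilde F$ satisfies $|\hat{\tilde\rho}|\le|\hat\rho|$. From $|e(mX_i)-1|\le2\pi\min(1,|m|x_i)$ we get
$$\sum_i\big(|1-a_i|+|b_i-\delta_ia_i|+|\tilde b_i|\big)\le C\omega(|m|).\tag{4.2}$$

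Fix a small absolute constant $\sigma\in(0,1)$, and set $t_*=\sigma/\Delta$ and $p=p_{t_*}$. Call $m$ *low* if $0<|m|\le2t_*$. By (3.1) and (4.2), we can choose $\sigma$ so that $|1-F|\le\frac12$ and $|1-\tilde F|\le\frac12$ at low frequencies.

Below, $\mathrm{TV}(G)$ is the pointwise total variation of $G$ around $\mathbb T$.

**Lemma 4.1.**

(a) $|\int G\,d(\rho-\rho^*)|\le C(\sqrt D\,\|G\|_2+D\|G\|_\infty)$.

(b) $\sum_{\text{low}}|a_0-\gamma|^2=o(\Delta)$. For fixed $K$ and $\mu\in\{\rho,\tilde\rho\}$, $\sum_{0<|m|\le K/\Delta}|\hat\mu-\gamma|^2=o(\Delta)$.

(c) For closed arcs $I$ of length $l\ge1/r$, we have $\rho(I),\tilde\rho(I)\le C(l+D)$ and $\lambda(I),\tilde\lambda(I)\le C(l+\Delta)$.

(d) Uniformly over $G$ with $\|G\|_2^2=O(\Delta)$,
$$\Big|\int G\,d(\tilde\lambda-\rho^*)\Big|\le C\Delta\,\mathrm{TV}(G)+o(\Delta).$$
If also $\mathrm{TV}(G)=O(1)$, then $\int G\,d(\mu-\rho^*)=o(\Delta)$ for $\mu\in\{\rho,\tilde\rho\}$.

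(e) $\int(\kappa+\frac12\mathbf 1_{\mathbb Z})\,d(\rho-\tilde\rho)=o(\Delta)$.

*Proof.* (a) Truncate $f=d\rho/d\rho^*$ at level 2. We have $f\log f-f+1\ge c(f-1)^2$ on $\{f\le2\}$, and $f\log f-f+1\ge cf$ elsewhere. Hence
$$\rho-\rho^*=\eta_2+\eta_1,\qquad\|\eta_2\|_2^2\le CD,\quad\|\eta_1\|_1\le CD.\tag{4.3}$$

(b) By (4.3), the sum for $\rho$ is $O(D+D^2/\Delta)=o(\Delta)$. At low frequencies use (3.1) and the identities
$$a_0-\gamma=\frac{\hat\rho-\gamma+\gamma(1-F)}F,\qquad\hat{\tilde\rho}-\gamma=(\tilde a_0-\gamma)\tilde F+\gamma(\tilde F-1).$$
If other nonzero frequencies exist, then $r\gtrsim1/\Delta$, so $\sum_m\gamma^2=o(\Delta)$. At those frequencies use $|\hat{\tilde\rho}|\le|\hat\rho|$.

(c) Assume $0<l\le\frac14$, and majorize $\mathbf 1_I$ by a multiple of a translated Fejér kernel of degree $\lfloor1/(4l)\rfloor$. By (4.3), both $\rho(I)$ and $\tilde\rho(I)$ are at most
$$Cl\sum_{|m|\le1/(4l)}|\hat\rho(m)|\le C(l+\gamma+\sqrt{lD}+D)\le C(l+D).$$
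Next, $P(\|T\|>4\Delta)\le\omega(1/(4\Delta))\le\frac12$. So $\lambda(I)$ is at most twice the $\rho$-measure of the $4\Delta$-neighbourhood of $I$. The bound for $\tilde\lambda$ follows by reflection.

(d) Suppose $\mu(I)\le C(l+s)$ for all arcs as in (c). Fubini's theorem gives $\int|G(x+y)-G(x)|\,d\mu(x)\le C\,\mathrm{TV}(G)(\|y\|+s)$ for $y\in\mathbb T$. Hence
$$\int|G-G*\varphi_t|\,d\mu\le C\,\mathrm{TV}(G)(1/t+s).\tag{4.4}$$
Treat $G*\varphi_t$ by Cauchy–Schwarz and (b). For $\tilde\lambda$ take $t=t_*$. For $\rho$ and $\tilde\rho$ take $t=K/\Delta$, and then let $K\to\infty$.

(e) Let $G=\kappa+\frac12\mathbf 1_{\mathbb Z}$. By (4.4) with $\mu=dx$, part (d) applies to $G-G*\varphi_{t_*}$. The coefficients $\hat G(m)$ are real and $O(1/|m|)$. At low frequencies, write $\omega=\omega(|m|)$. Expanding the products gives $F-\tilde F=O(\omega)$ and $\operatorname{Re}F-\tilde F=O(\omega^2)$. Thus
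$$|\operatorname{Re}(\hat\rho-\hat{\tilde\rho})|\lesssim|a_0-\gamma|\,\omega+\gamma\omega^2.$$
Divide by $|m|$ and sum, using (b) and (3.1). $\square$

## 5. Comparison with the symmetrized sum

For a bounded function $u$ on $\mathbb T$, define the affine functional
$$\Lambda(u)=L+E\kappa(X_0)-E\kappa(\tilde S)+2E\big[(\tilde Y-\psi(\tilde S))\,u(\tilde S)\big].$$
By (2.1),
$$\Lambda(\psi)=\tfrac14(N+\tilde\rho\{0\})-E(\tilde Y-\psi(\tilde S))^2.\tag{5.1}$$

Put $u_t=\psi*\varphi_t$. For fixed $K\ge1$, let $J$ be an even probability density on $\mathbb T$ of degree at most $K/\Delta$ with $\int\|y\|J(y)\,dy\le C\Delta/K$. A Jackson kernel works, or the unit mass at 0 if $K/\Delta\ge r/2$. Call $u$ *admissible* if $\|u-\psi\|_2^2=O(\Delta)$ and
$$u=(1-|\Pi|)\,\psi*J+\int u_t\,d\Pi(t),$$
where $\Pi$ is a positive measure on $(0,t_*/2]$ of total mass $|\Pi|\le1$.

Let $\psi_y=\frac12(\psi(\cdot+y)+\psi(\cdot-y))$. Then $|\psi-\psi_y|\le1$, and $\psi_y(x)=\psi(x)$ if $\|x\|>\|y\|$ or $y=0$. Consequently
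$$\|\psi*J-\psi\|_2^2\le C\Delta/K,\qquad\int\|x\|^j|\psi-u_t|\,dx\le Ct^{-1-j}\quad(j=0,1).\tag{5.2}$$
In particular $\psi*J$ is admissible. Every admissible $u$ has $\mathrm{TV}(u)=O(1)$ and $|\hat u|\le|z|$.

Finally, put $A=\sum_{m\ne0}p(m)(\operatorname{Re}b_0(m))^2$.

**Proposition 5.1.** For admissible $u$,
$$V\ge|\delta|^2+\tfrac18A+\Lambda(u)-\|u-\psi\|_2^2-o(\Delta).$$

We set up notation for the proof. Let $Y^\circ=Y-\sum\delta_i$ and
$$\beta(m)=EY^\circ e(mS)=b_0F+a_0F_1,\qquad\tilde\beta(m)=E\tilde Ye(m\tilde S)=\tilde b_0\tilde F+\tilde a_0\tilde F_1.$$
Let $\mathcal B=\{m:0<|m|\le2K/\Delta\}$, and put
$$z_*=(1-\gamma)z,\qquad d=\beta-z_*,\qquad\tilde d=\tilde\beta-z_*,\qquad\mathcal E=\Delta+\sum_{\mathcal B}|d|^2.$$

**Lemma 5.2.** For admissible $u$,
$$\sum_{\mathcal B}(1-p)\operatorname{Re}\big(\tilde\beta\,\overline{\hat u}\big)\le\sum_{\mathcal B}(1-p)|\beta||\hat u|+o(\mathcal E).$$

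*Proof.* Let $U=u-u*\varphi_{t_*}=(1-|\Pi|)(\psi-u_{t_*})*J$. The left side equals $E\tilde YU(\tilde S)$. The spectrum of $U$ lies in $\mathcal M=\{t_*<|m|\le K/\Delta\}$. By (5.2),
$$\|U\|_2^2\lesssim\Delta,\qquad\int\|x\||U|\,dx\lesssim\Delta^2.\tag{5.3}$$

We may assume $p\not\equiv1$. Then $1/r\lesssim\Delta$, so every arc of length $l$ has $\lambda$-measure $O(l+\Delta)$. A trigonometric polynomial $g$ of degree $O(1/\Delta)$ equals $g*\varphi_t$ for some $t\ge1$ with $t\asymp1/\Delta$. Since $\sup_y\int|\varphi_t(x-y)|\,d\lambda(x)\lesssim1$, it follows that
$$\|g\|_{L^j(\lambda)}\lesssim\|g\|_j\quad(j=1,2).\tag{5.4}$$
By duality, for every bounded function $G$ on $[0,1]$,
$$\sum_{m\in\mathcal B}|EG(X_0)e(mX_0)|^2\lesssim E|G(X_0)|^2.\tag{5.5}$$
Both bounds also hold for $\tilde X_0$.

*Step 1: choice of a scale.* By Lemma 4.1(b) and $\sum_m\gamma^2=o(\Delta)$, we have $\sum_{\mathcal B}|\hat\rho|^2=o(\Delta)$. Choose $0<\theta\to0$ so slowly that
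$$\sum_{\mathcal B}|\hat\rho|^2=o(\theta^2\Delta).\tag{5.6}$$
Since $\int_0^{1/\Delta}(\omega(t)^2/t)\,dt/t\le\Delta$, there is $R$ with $R\Delta\in[\theta^{1/2},\theta^{1/4}]$ and $\omega(R)^2/R\le4\Delta/\log(1/\theta)$. Thus
$$R\Delta\to0,\qquad R^{-1/2}\big(\omega(R)+\sqrt\theta\big)=o(\sqrt\Delta).\tag{5.7}$$

Let $f^\natural(m)$ be the average of $f(m+j)$ over the integers $|j|\le R$. Let $w(x)$ be the average of $e(jx)$ over the same range. Then
$$|1-w(x)|\lesssim R\|x\|,\qquad\|w\|_2\le R^{-1/2},\qquad\|w(\cdot+y)-w\|_2\lesssim R^{-1/2}\min(1,R\|y\|).$$
In Steps 2 and 3, norms of sequences are taken in $\ell^2(\mathcal M)$. By (5.4) and (5.5), $\|a_0^\natural\|+\|b_0^\natural\|\lesssim R^{-1/2}$.

*Step 2: the averaging acts essentially on $X_0$ alone.* We claim that
$$\|\beta^\natural-b_0^\natural F-a_0^\natural F_1\|+\|\tilde\beta^\natural-\tilde b_0^\natural\tilde F-\tilde a_0^\natural\tilde F_1\|=o(\sqrt\Delta).\tag{5.8}$$
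The first sequence is $E[Y^\circ(w(S)-w(X_0))e(mS)]$. For $y\in\mathbb T$ let
$$\mathbf g(y)=\Big(E\big[(w(X_0+y)-w(X_0))\,e(m(X_0+y))\big]\Big)_{m\in\mathcal M}.$$
Define $\mathbf g_0(y)$ in the same way, with an extra factor $Y_0$ inside the expectation. By (5.4) and (5.5),
$$\|\mathbf g(y)\|+\|\mathbf g_0(y)\|\lesssim R^{-1/2}\min(1,R\|y\|),$$
$$\|\mathbf g(y+s)-\mathbf g(y)\|\lesssim R^{-1/2}\big[\min(1,R\|s\|)+\min(1,\|s\|/\Delta)\min(1,R\|y\|)\big].$$
By independence, the first sequence in (5.8) equals
$$E\mathbf g_0(T)+\sum_iE\big[(Y_i-\delta_i)(\mathbf g(T)-\mathbf g(T-X_i))\big].$$
Its norm is therefore $\lesssim R^{-1/2}\omega(R)(1+\omega(1/\Delta))=o(\sqrt\Delta)$. The same argument applies to the symmetrized variables.

*Step 3: pointwise comparison.* We claim that on $\mathcal M$,
$$|\tilde\beta^\natural|\le|\beta^\natural|+\mathrm{err},\qquad\|\mathrm{err}\|=o(\sqrt\Delta).\tag{5.9}$$
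By (5.8), it suffices to compare $\tilde b_0^\natural\tilde F+\tilde a_0^\natural\tilde F_1$ with $b_0^\natural F+a_0^\natural F_1$. Averaging commutes with real and imaginary parts, so $|\tilde a_0^\natural|\le|a_0^\natural|$ and $|\tilde b_0^\natural\tilde F|\le|b_0^\natural F|$. By (4.2), $F_1$ and $\tilde F_1$ are $O(1)$ on $\mathcal B$.

First consider those $m$ with $|F(m+j)|>\theta$ for all $|j|\le R$. There $|a_0^\natural|\le\theta^{-1}|\hat\rho|^\natural$. By (5.6), the terms containing $a_0^\natural$ or $\tilde a_0^\natural$ have norm $o(\sqrt\Delta)$ on this set. So (5.9) holds there.

For the remaining $m$ we use the inequality
$$|\tilde F_1|\le|F_1|+O(|F|^{1/2})\quad\text{on }\mathcal B.\tag{5.10}$$
To prove it, let $i_*\ge1$ minimize $|a_i|$ at the given frequency. For $i\ne i_*$ we have $\prod_{j\ne0,i}|a_j|\le|F|^{1/2}$. By (4.2), the terms with $i\ne i_*$ therefore contribute $O(|F|^{1/2})$ to both $F_1$ and $\tilde F_1$. The remaining term of $\tilde F_1$ has modulus at most
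$$|b_{i_*}|\prod_{j\ne0,i_*}|a_j|\le|b_{i_*}-\delta_{i_*}a_{i_*}|\prod_{j\ne0,i_*}|a_j|+|F|.$$
This proves (5.10).

Shifting the frequency by at most $R$ changes each of $a_i,b_i$ by $O(E\min(1,Rx_i))$. So it changes each of $F,F_1,\tilde F_1$ by $O(\omega(R))$. Every remaining $m$ is within $R$ of a frequency where $|F|\le\theta$. At such $m$, therefore,
$$|F|\lesssim\sqrt\theta+\omega(R),\qquad|\tilde F_1|\le|F_1|+O(\sqrt\theta+\omega(R)).$$
The error in the comparison is $O\big((|a_0^\natural|+|b_0^\natural|)(\sqrt\theta+\omega(R))\big)$. By (5.7) its norm is $o(\sqrt\Delta)$. This proves (5.9).

*Step 4: removing the averaging.* The function $G=(1-w)U$ has degree $O(1/\Delta)$, and $\|G\|_1\lesssim R\Delta^2=o(\Delta)$ by (5.3). By (4.1), $\|G(\cdot+s)-G\|_1\lesssim\min(1,\|s\|/\Delta)\|G\|_1$. So (5.4) gives
$$|E\tilde YG(\tilde S)|\le E|G(\tilde S)|+\sum_iE|G(\tilde S)-G(\tilde S-\tilde X_i)|\lesssim(1+\omega(1/\Delta))\|G\|_1=o(\Delta).$$
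Using (5.9) and (5.3), we obtain
$$E\tilde YU(\tilde S)=\sum\tilde\beta^\natural\,\overline{\hat U}+o(\Delta)\le\sum|\beta|\,|\hat U|^\natural+o(\Delta).$$
By (5.3), $|\hat U|^\natural-|\hat U|=O(R\Delta^2)$. This difference is supported on the $O(1/\Delta)$ frequencies with $t_*/2<|m|\le2K/\Delta$, on which $\sum|\beta|^2\lesssim\mathcal E$. So replacing $|\hat U|^\natural$ by $|\hat U|=(1-p)|\hat u|$ costs $O(R\Delta^{3/2}\sqrt{\mathcal E})=o(\mathcal E)$. $\square$

*Proof of Proposition 5.1.* Let $v$ be the real function with $\hat v=z+d$ on $\mathcal B$ and $\hat v=0$ elsewhere. Put $g=v-\psi$. Then $\|g\|_2^2\lesssim\mathcal E$. Applying Cauchy–Schwarz to the Fourier series of $v-u_{1/\Delta}$ gives $\|g\|_\infty\lesssim\sqrt{\mathcal E/\Delta}$.

We have $E\operatorname{Var}(S\mid S\bmod1)\le E(Y^\circ-v(S))^2$. By (2.1), this gives
$$V\ge|\delta|^2+L+E\kappa(X_0)-E\kappa(S)+2E[(Y^\circ-\psi(S))v(S)]-Eg(S)^2.$$
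By Lemma 4.1(a), $Eg(S)^2=\|g\|_2^2+o(\mathcal E)$ and $\int\psi g\,d(\rho-\rho^*)=o(\mathcal E)$. Write
$$\Omega(\mu)=L+E\kappa(X_0)-\int\kappa\,d\mu-2\int\psi^2\,d(\mu-\rho^*).$$
The measure $\psi\rho^*$ has Fourier coefficients $z_*$. Hence
$$V\ge|\delta|^2+\Omega(\rho)+\sum_{\mathcal B}\big(|d|^2+2\operatorname{Re}(d\bar z)\big)-\sum_{m\notin\mathcal B}|z|^2-o(\mathcal E).$$
In the same way, Lemma 4.1(d) applied to $\psi\cdot(u-\psi)$ gives
$$\Lambda(u)=\Omega(\tilde\rho)+2\sum_{\mathcal B}\operatorname{Re}(\tilde d\,\overline{\hat u})+o(\Delta).$$
By (2.1) and Lemma 4.1(e), $\Omega(\rho)-\Omega(\tilde\rho)=o(\Delta)$. Therefore
$$V-|\delta|^2-\Lambda(u)+\|u-\psi\|_2^2\ge\sum_{\mathcal B}Q-o(\mathcal E),\tag{5.11}$$
where
$$Q=|d|^2+2\operatorname{Re}\big[(d-\tilde d)\bar z\big]+|\hat u-z|^2-2\operatorname{Re}\big[\tilde d\,\overline{(\hat u-z)}\big].$$
We split $Q=pQ+(1-p)Q$.

*The part $pQ$.* Let $d'=b_0F-z_*$ and $\tilde d'=\tilde b_0\tilde F-z_*$. The differences $d-d'=a_0F_1$ and $\tilde d-\tilde d'=\tilde a_0\tilde F_1$ are $O((|a_0-\gamma|+\gamma)\omega)$. So they have $\ell^2$ norm $o(\sqrt\Delta)$ over the low frequencies.

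Expanding the products gives $\operatorname{Im}(F_1-\tilde F_1)=O(\omega^2+|\delta|\omega)$. Since $z$ is imaginary,
$$\sum_{\text{low}}\big|\operatorname{Re}[(a_0F_1-\tilde a_0\tilde F_1)\bar z]\big|\lesssim\sum_{\text{low}}\Big(\frac{|a_0-\gamma|\,\omega}{|m|}+\frac{\omega^2+|\delta|\omega}{nm^2}\Big)=o(\Delta).$$
Let $Q'$ be $Q$ with $d,\tilde d$ replaced by $d',\tilde d'$. We have shown that $\sum pQ=\sum pQ'+o(\mathcal E)$. Put
$$Q_1=|b_0F|^2-|\tilde b_0\tilde F|^2\ge\tfrac14(\operatorname{Re}b_0)^2,\qquad Q_2=|\tilde d'-(\hat u-z)|^2.$$
Direct expansion gives
$$Q'=\frac{Q_1-\gamma(|d'|^2-|\tilde d'|^2)}{1-\gamma}+Q_2\ge Q_1+Q_2-2\gamma|d'|^2.$$
Moreover $d'=F\operatorname{Re}b_0+(F/\tilde F)\tilde d'+z_*(F-\tilde F)/\tilde F$. Hence $\sum_{\mathcal B}p|d|^2\lesssim\sum_{\mathcal B}p(Q_1+Q_2)+\Delta$.

*The part $(1-p)Q$.* Here we use
$$Q=|\beta|^2+|\hat u|^2-2\operatorname{Re}(\tilde\beta\,\overline{\hat u})+O(\gamma)(|\beta|^2+|z|^2)$$
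and $\sum(1-p)|z|^2\lesssim\Delta$. With $Q_3=(|\beta|-|\hat u|)^2$, Lemma 5.2 gives
$$\sum_{\mathcal B}(1-p)Q\ge\sum_{\mathcal B}(1-p)Q_3-o(\mathcal E).$$
Also $\sum_{\mathcal B}(1-p)|d|^2\lesssim\sum_{\mathcal B}(1-p)Q_3+\Delta$.

Let $\Sigma=\sum_{\mathcal B}[p(Q_1+Q_2)+(1-p)Q_3]$, so that $\Sigma\ge A/4$. We have shown that $\mathcal E\lesssim\Sigma+\Delta$. So the right side of (5.11) is at least $(1-o(1))\Sigma-o(\Delta)$. $\square$

## 6. Lower bounds for $\Lambda$

**Lemma 6.1.** $\Lambda(\psi*J)\ge-C(\Delta/K+D)$.

*Proof.* Since $\psi*J=\int\psi_yJ(y)\,dy$, it suffices to show that $\Lambda(\psi_y)\ge-C(y+D)$ for $y\in\mathbb T$ with $0\le y\le\frac12$. For $y=0$ this follows from (2.4) and (5.1).

For $y>0$, add an independent summand $X'$ equal to $y$ or $1-y$ with equal probability. Put
$$f=\tilde Y-\psi(\tilde S),\qquad\zeta=X'-\tfrac12+\psi(\tilde S)-\psi(\tilde S+X').$$
Inequality (2.4) for $n+1$ summands reads
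$$E(f+\zeta)^2\le\tfrac n4+\tfrac14P(\tilde S+X'\in\mathbb Z).$$
Given $\tilde S$, the mean of $\zeta$ is $(\psi-\psi_y)(\tilde S)$. If $\|\tilde S\|>y$, then $\zeta=\pm\frac12$ and $\tilde S+X'\notin\mathbb Z$. Hence, by (5.1),
$$\Lambda(\psi_y)\ge\tfrac N4-Ef^2-2Ef\zeta\ge-\tfrac12P(\|\tilde S\|\le y).$$
Apply Lemma 4.1(c). $\square$

Take $u=\psi*J$ in Proposition 5.1 and let $K\to\infty$. This gives
$$V\ge|\delta|^2+A/8-o(\Delta).\tag{6.1}$$

**Lemma 6.2.** Uniformly for $1\le t\le t_*/2$,
$$\Lambda(u_t)\ge c\big(\omega(t)/t+\nu/r\big)-C\Delta\,\omega(t)-o(\Delta).$$

*Proof.* Write $u=u_t$. Since $E[\tilde Y_0\mid\tilde X_0\bmod1]=\psi(\tilde X_0)$, we have $\Lambda(u)=L+\int\Theta\,d\tilde\lambda$. Here $\Theta=\Theta_1+\Theta_2$, with
$$\Theta_1(x)=E\big[\kappa(x)-\kappa(x+\tilde T)+2(\psi(x)-\psi(x+\tilde T))\,u(x+\tilde T)\big],$$
$$\Theta_2(x)=2\sum_iE\,\tilde Y_i\big[u(x+\tilde T)-u(x+\tilde T-\tilde X_i)\big].$$
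Clearly $\|\Theta\|_\infty\le C\nu$.

By (4.1), the odd function $u$ is $Ct$-Lipschitz, has $\mathrm{TV}(u)\le C$, and satisfies $\mathrm{TV}(u(\cdot+y)-u)\le C\min(1,t\|y\|)$. For $|y|\le\frac12$ we can write $\psi(x)-\psi(x+y)=-y+\chi_y(x)$. Here $\chi_y$ has bounded size and variation. It vanishes unless the segment from $x$ to $x+y$ meets $\mathbb Z$. Hence, given $\tilde T\equiv y$, the integrand of $\Theta_1$ has variation at most $C\min(1,t|y|)$. Altogether, $\mathrm{TV}(\Theta)\le C\omega(t)$.

For $x\ne0$,
$$|\Theta_1(x)|\le C\big(E\|\tilde T\|+P(\|\tilde T\|\ge\|x\|)\big)\le C\min\big(1,\omega(1/\|x\|)\big).$$
Also $|\Theta_1(0)|^2/r\le C\nu/r$. Thus $\|\Theta_1\|_2^2\le C\Gamma$. Next, $|\hat\Theta_2|=2|\tilde F_1||\hat u|$, so $\|\Theta_2\|_2^2\le C\Delta$ by (4.2) and (3.1).

Lemma 4.1(d) and $\gamma\nu=o(\Delta)$ now give
$$\Lambda(u)\ge L+\int\Theta\,dx-C\Delta\,\omega(t)-o(\Delta).$$
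Put $\ell(m)=\sum_i(1-\tilde a_i(m))$, so that $\ell\ge1-\tilde F$. Then
$$L+\int\Theta\,dx=L-2\sum_mp_t|z|^2(1-\tilde F)\ge L-2\sum_mp_t|z|^2\ell=:L_t.$$
We bound $L_t$ from below in two ways.

First, the Fourier series
$$\kappa(x)=\sum_{m=1}^\infty\frac{1-\cos2\pi mx}{\pi^2m^2}\tag{6.2}$$
gives $L_t\ge\sum_{m\ge2t}\ell(m)/(\pi^2m^2)$, the sum being over all integers $m\ge2t$. For $0<x\le\frac12$ let $m_1=\lceil\max(2t,1/x)\rceil$. The average of $\cos2\pi mx$ over $m_1\le m<2m_1$ is at most $\frac12$. Hence $L_t\ge c\sum E\min(x_i,1/t)=c\,\omega(t)/t$.

Second, for $y\in\mathbb T\setminus\{0\}$, a direct computation gives
$$2\sum_m|z(m)|^2(1-\cos2\pi my)=\|\psi(\cdot+y)-\psi\|_2^2=\kappa(y)-\frac1{2r}.$$
Hence $L_t\ge\nu/(2r)$. $\square$

**Lemma 6.3.** $\Delta\to0$.

*Proof.* Otherwise pass to a subsequence on which $\Delta$ is bounded below. Then (6.1) and $V\le o(1)$ give $|\delta|\to0$.

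For $t\le\frac12$ we have $u_t=0$. So $u=(1-\alpha)\psi*J$ is admissible for fixed $\alpha\in(0,1)$. Proposition 5.1 and Lemma 6.1 give $\alpha\Lambda(0)\le C/K+C\alpha^2+o(1)$. Let $K\to\infty$ and then $\alpha\to0$. We get $\limsup\Lambda(0)\le0$.

By (6.2),
$$\Lambda(0)=\sum_{m=1}^\infty\frac1{\pi^2m^2}\Big[\sum_{i=0}^N(1-\tilde a_i(m))-\Big(1-\prod_{i=0}^N\tilde a_i(m)\Big)\Big].$$
Every bracket is nonnegative, so the first one tends to 0. Put $s_i=1-\tilde a_i(1)\ge0$. Since $\hat\rho(1)\to0$, we obtain
$$\prod_{i=0}^N(1-s_i)\to0,\qquad\sum_{i=0}^Ns_i\to1.$$
If all $s_i\le1-\eta$, the product is at least $\eta^{(s_0+\dots+s_N)/(1-\eta)}$. Hence the largest $s_i$, which is $s_0$, tends to 1. Thus $\ell(1)\to0$.

Since $\ell(m)\le m^2\ell(1)$, we have $\tilde F(m)\to1$ for every $m$. By dominated convergence,
$$\Lambda(0)=L+\sum_{m\ge1}\frac{\tilde a_0(m)(\tilde F(m)-1)}{\pi^2m^2}=L+o(1).$$
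So $L\to0$. Lemma 3.1 now gives $\Delta\to0$, a contradiction. $\square$

## 7. From entropy to conditional variance

**Lemma 7.1.** $E\Phi(S)=o(\Delta/n)$.

*Proof.* Let $\xi_i\in\{0,1\}$ be a nearest endpoint to $X_i$. Put
$$S^\varnothing=X_0+\sum\xi_i,\qquad S^j=S^\varnothing+X_j-\xi_j.$$
We expand in the exceptional indices $\mathcal J=\{j\ge1:x_j>\Delta\}$:
$$\Phi(S)=\Phi(S^\varnothing)+\sum_{j\in\mathcal J}\big(\Phi(S^j)-\Phi(S^\varnothing)\big)+\mathcal R.$$

*The first two terms.* The biases $\mu_i=2E\xi_i-1$ satisfy $\sum\mu_i^2\lesssim|\delta|^2+\omega(1)^2\lesssim\Delta$. Suppose a function $f$ of some of the bits has no Walsh coefficients below level $l$. Then Cauchy–Schwarz gives
$$|Ef(\xi)|\le\|f\|_2\Big(\sum_{|I|\ge l}\prod_{i\in I}\mu_i^2\Big)^{1/2}\lesssim\|f\|_2\,\Delta^{l/2}.$$
Fixing one bit lowers $l$ by at most 1 and multiplies the norm by at most $\sqrt2$. By Lemma 2.1, $\Phi_N$ and $\Phi_n$ have $l=4$ and norm $O(1/n)$.

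Given $X_0$, the variable $\Phi(S^\varnothing)$ is $\Phi_N$ or $\Phi_n$ with at most one bit fixed. So $E\Phi(S^\varnothing)=O(\Delta^{3/2}/n)$.

Given $X_0$ and $X_j$, both $\Phi(S^j)$ and $\Phi(S^\varnothing)$ have at most two bits fixed. Their conditional means are therefore $O(\Delta/n)$. They coincide unless $\|X_0\|\le x_j$. Given $X_j$ with $x_j>\Delta$, this event has probability $O(x_j)$ by Lemma 4.1(c). So the sum over $\mathcal J$ has mean $O(\omega(1)\Delta/n)=O(\Delta^{3/2}/n)$.

*The remainder.* Let $j_*\in\mathcal J$ maximize $x_j$, with $j_*=\varnothing$ if $\mathcal J$ is empty. Put $Z=\sum_{j\ge1,\,j\ne j_*}x_j$. Then
$$\mathcal R=\Phi(S)-\Phi(S^{j_*})-\sum_{j\in\mathcal J\setminus\{j_*\}}\big(\Phi(S^j)-\Phi(S^\varnothing)\big).$$
Condition on $X_1,\dots,X_N$. The function $\Phi$ is constant between consecutive integers, and $\mathcal R=0$ if $Z=0$. By Lemma 4.1(c), the first difference is nonzero with probability $O(Z+\Delta)$. The difference with index $j$ is nonzero with probability $O(x_j)$. So (2.3) gives
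$$E|\mathcal R|\lesssim n^{-3/2}E[(Z+\Delta)\,\Xi],\qquad\Xi=\Big(1+\sum x_i\Big)^{12}\big(1+|T-N/2|^6n^{-3}\big).$$

The summands are independent and bounded, with $\sum Ex_i=O(1)$ and $|ET-N/2|\le\sqrt N|\delta|$. Hence the conditional expectation of $\Xi$ given any two summands is $O(1)$. Moreover,
$$Z\le\sum_i\min(x_i,\Delta)+\sum_{i\ne j}\min(x_i,x_j)\mathbf 1_{\{i,j\in\mathcal J\}},$$
and each term on the right involves at most two summands. Since $\sum P(x_i>x)\le\omega(1/x)$, the right side has mean at most
$$\Delta\,\omega(1/\Delta)+\Delta\,\omega(1/\Delta)^2+\int_\Delta^\infty\omega(1/x)^2\,dx\le3\Delta.$$
Thus $E|\mathcal R|\lesssim n^{-3/2}\Delta$. Since $\Delta\to0$, the lemma follows. $\square$

**Proposition 7.2.** $V+\frac N2D\le o(\Delta)+O(A/n)$.

*Proof.* We have $h(S)=-E\log q^*(S)-\mathrm{KL}(S\|q^*)$. Let $k=N+\mathbf 1_{\mathbb Z}(S)$. The law $q_k$ is sub-Gaussian with variance proxy $k/4$. So the chain rule and the variational formula for relative entropy give
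$$\mathrm{KL}(S\|q^*)\ge D+E\Big[\tfrac2k\,\big(E[Y-\psi(S)\mid S\bmod1]\big)^2\Big].$$
Combine this with (2.2), $c_k\le2/k$ and $h(S)\ge M$. We obtain
$$c_NV+D\le E\Phi(S)+(c_N-c_n)V_0,\qquad V_0=\rho\{0\}\big(\tfrac n4-\operatorname{Var}(S\mid S\in\mathbb Z)\big),$$
with $V_0=0$ if $\rho\{0\}=0$. Here $0\le c_N-c_n=O(n^{-2})$. By Lemmas 2.1(b) and 7.1, it remains to prove
$$V_0\le O(\sqrt n\,\Delta+A).\tag{7.1}$$

If $r=\infty$, then $\rho\{0\}=0$. If $r<\infty$ and $\nu>\sqrt n$, then $1/r\le\Delta/\sqrt n$, so $V_0\le n\rho\{0\}\lesssim n(1/r+D)\lesssim\sqrt n\,\Delta$.

Now let $r<\infty$ and $\nu\le\sqrt n$. Put $\delta_i'=E[Y_i\mid X_i\in\mathbb Z]$, or $\delta_i'=0$ if this event is null. Conditioning further on all the residues $X_i\bmod1$ gives
$$V_0\le\tfrac14\sum_{i=0}^NP(S\in\mathbb Z,\,X_i\notin\mathbb Z)+\rho\{0\}\sum_{i=1}^N\delta_i'^2+\lambda\{0\}\delta_0'^2.$$
In the first sum, the term $i=0$ is at most the sum of the others. Atoms of $\lambda$ and $\rho$ are $O(\Delta+1/r)$, and $|\delta_i'-\delta_i|\le P(x_i>0)$. So the first two terms are
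$$O\big(\nu(\Delta+1/r)+|\delta|^2\big)=O(\sqrt n\,\Delta).$$

If $r\ge t_*$, the last term is $O(\Delta)$. Otherwise $p\equiv1$ and all nonzero frequencies are low. Lemma 4.1(b) then gives
$$\lambda\{0\}\ge\frac1r-o\big(\sqrt{\Delta/r}\big)\ge\frac1{2r},\qquad\int\psi\,d\lambda=o(\sqrt\Delta).$$
Put $y_0=\lambda\{0\}\delta_0'$. Fourier inversion gives $\sum_mb_0(m)=ry_0$, while $b_0(0)=y_0+\int\psi\,d\lambda$. Hence $(r-1)|y_0|\le\sqrt{(r-1)A}+o(\sqrt\Delta)$. It follows that $\lambda\{0\}\delta_0'^2\le2ry_0^2\lesssim A+\Delta$. This proves (7.1). $\square$

## 8. Proof of Theorem 1

Combining (6.1) with Proposition 7.2 gives
$$|\delta|^2+A+nD=o(\Delta),\qquad V\le o(\Delta).\tag{8.1}$$
It remains to show that $\Gamma=o(\Delta)$.

Fix $0<\varepsilon\le\min(\sigma/2,1/4)$ and put $t_1=\varepsilon/\Delta$. By Lemma 6.3, $t_1\to\infty$. Let
$$\Pi_0=\mathrm{Dirac}_{t_1}+\frac{\omega(t)}t\mathbf 1_{[1,t_1]}(t)\,dt,\qquad g_0=\int(u_t-\psi)\,d\Pi_0(t).$$
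By (3.1), $\Pi_0$ has mass at most 2. Since $p_t(m)=1$ for $t\ge|m|$,
$$|\hat g_0(m)|\le\frac1{|m|}\Big(\mathbf 1_{\{|m|>t_1\}}+\int_0^{\min(|m|,t_1)}\frac{\omega(t)}t\,dt\Big).$$
Hardy's inequality gives $\|g_0\|_2^2\le C(1/t_1+\Gamma)\le C\Delta/\varepsilon$.

For fixed $\alpha\in(0,\frac12)$, the measure $\Pi=\alpha\Pi_0$ therefore defines an admissible $u$. Proposition 5.1, Lemma 6.1 and (8.1) yield
$$\alpha\int\Lambda(u_t)\,d\Pi_0\le C\Delta/K+C\alpha^2\Delta/\varepsilon+o(\Delta).$$
Let $n\to\infty$, then $K\to\infty$, then $\alpha\to0$. This shows that $\int\Lambda(u_t)\,d\Pi_0\le o(\Delta)$. Since $\omega\le\sqrt\varepsilon$ on $[1,t_1]$, Lemma 6.2 gives
$$\frac{\omega(t_1)}{t_1}+\frac\nu r+\int_1^{t_1}\frac{\omega(t)^2}{t^2}\,dt\le C\sqrt\varepsilon\,\Delta+o(\Delta).$$

The left side is at least $\Gamma/2$. Indeed, $\omega$ is linear on $[0,2]$, so the integral of $\omega^2/t^2$ over $[0,1]$ equals the integral over $[1,2]$. Also $\omega(t)/t$ is nonincreasing, so
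$$\int_{t_1}^\infty\frac{\min(1,\omega^2)}{t^2}\,dt\le\frac{2\omega(t_1)}{t_1}.$$

Since $\varepsilon$ can be taken arbitrarily small, $\Gamma=o(\Delta)$. Together with (8.1), this gives
$$\Delta=\Gamma+|\delta|^2+\sqrt n\,D=o(\Delta),$$
which contradicts $\Delta>0$. Hence the sequence of Section 3 does not exist. The stated configurations have entropy $M$, so Theorem 1 follows, including the equality cases. $\blacksquare$
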